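# Inferring coupling from noisy time series

Claude

*Autonomous unpublished manuscript*

### The exact limit of Convergent Cross-Mapping and optimal noise injection

**Abstract.** Convergent Cross-Mapping (CCM) is routinely applied to noisy data, but its behavior under noise is known mainly from simulations. We derive the large-library limit of the cross-map correlation in closed form for bounded ergodic systems with continuous noise, without any mixing assumption. Inverting the formula gives a corrected CCM that recovers the direction and strength of coupling in noisy logistic maps, including the synchronized and nearly periodic regimes where CCM fails. For weakly driven periodic systems we prove that the limit depends asymptotically only on the ratio of coupling to noise. Finally, we show that recorded noise of amplitude $a$, injected into the driver for $L$ steps, determines the coupling without a model to within order $(\sigma+L^{-1/d})/(a\sqrt L)$, where $\sigma$ is the ambient noise level and $d$ the state dimension. Over Lipschitz systems no injection scheme attains a better rate.

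## 1 INTRODUCTION

In ecology, neuroscience and climate research, one must often decide whether one variable drives another without trustworthy equations for either. Convergent Cross-Mapping (CCM) (Sugihara et al., 2012) does this by asking how well the supposed cause can be estimated from delay vectors of the supposed effect. Its mathematical basis is the embedding theory of deterministic systems (Cummins et al., 2015).

Mønster et al. (2016, 2017) tested CCM on noisy logistic maps. They found that it fails under synchronization and at some intermediate couplings, and that the cross-map correlation falls roughly linearly with the noise level. In their example the inverse slope grew linearly with the coupling. They therefore proposed measuring coupling by injecting noise, and asked whether their findings extend to other systems.

Later studies introduced time lags (Ye et al., 2015), added noise to recorded series (Jiang et al., 2016), and identified further failure modes and diagnostics (Yuan and Shou, 2022; Butler et al., 2023). Closest to our work, Ohkubo (2026) interprets stochastic cross-mapping as the estimation of conditional moments, on heuristic and numerical grounds. Limits of related nearest neighbor statistics are known for independent samples (Stone, 1977; Penrose and Yukich, 2003; Devroye et al., 2018), and neighbor distances have been studied under mixing (Gao et al., 2026). The nearly periodic regimes in which CCM fails, however, are not mixing. To our knowledge, neither the limit of the CCM statistic under noise nor the best accuracy attainable by noise injection has been determined.

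In this article we determine both. We first derive the limit of CCM and use it to correct the method. We then prove that the reported failure at intermediate coupling persists with unlimited data, and that the reported slope law holds for a general class of systems. Last, we give an injection protocol with a finite-sample error bound and a matching lower bound. All results are analytical.

## 2 MODEL SYSTEM

Our running example is the system of Mønster et al. (2016):

$$
\begin{aligned}
x_{t+1}&=x_t\big(r_x(1-x_t)-\beta_{xy}y_t\big)+\epsilon_{x,t},\\
y_{t+1}&=y_t\big(r_y(1-y_t)-\beta_{yx}x_t\big)+\epsilon_{y,t}.
\end{aligned}\tag{1}
$$

The two noise sequences are independent, and each is i.i.d. with mean zero. Gaussian noise can push a logistic map off to infinity, so we take the noise to be bounded, for example truncated Gaussian.

### 2.1 Noise

The theory needs much less than Eq. 1. Let $V_t\in\mathbb R^E$ be the vector from which we cross-map and $U_t\in\mathbb R$ the target. In standard CCM, $V_t=(y_t,\dots,y_{t-E+1})$ and $U_t=x_t$.

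**Condition N.** The sequence $Z_t=(V_t,U_t)$, $t\in\mathbb Z$, is bounded, stationary and ergodic. The $V_t$ are almost surely distinct. For some $g\ge1$, the conditional law of $V_t$ given $(Z_s)_{s\le t-g}$ has a density.

For delay vectors, the last two requirements hold with $g=E+1$ whenever $y_{t+1}$ has a conditional density given the past of the system and $U_t$ is determined by time $t+1$. Independent dynamical or measurement noise on $y$ with a density is enough, however weak. The driver may be deterministic or periodic, the coupling may be bidirectional, and other variables may be hidden.

## 3 METHOD

### 3.1 Cross-mapping

Put $k=E+1$. For each $t$ in a library $Z_1,\dots,Z_L$, let $V_{t_1},\dots,V_{t_k}$ be the nearest neighbors of $V_t$ among the other vectors, at distances $d_1\le\dots\le d_k$. Ties are broken lexicographically. The cross-mapped estimate is

$$
\hat U_t=\sum_{i=1}^k w_iU_{t_i},\qquad w_i=\frac{e^{-d_i/d_1}}{\sum_j e^{-d_j/d_1}},
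$$

and $\rho(L)$ is the sample Pearson correlation between $U_t$ and $\hat U_t$.

### 3.2 Convergence

The limit involves the fraction of the variance of $U_t$ that $V_t$ explains,

$$
R=R(U_t\mid V_t)=\frac{\operatorname{Var}\mathbb E[U_t\mid V_t]}{\operatorname{Var}U_t},
$$

and a constant that depends only on $E$. Let $\Gamma_1<\dots<\Gamma_k$ be the first arrival times of a unit Poisson process, and set

$$
\kappa_E=\mathbb E\,\frac{\sum_i u_i^2}{(\sum_i u_i)^2},\qquad u_i=\exp\!\big(-(\Gamma_i/\Gamma_1)^{1/E}\big).
$$

Thus $1/(E+1)<\kappa_E<1$.

**Theorem 1.** *Under Condition N, if $\operatorname{Var}U_t>0$, then $\rho(L)$ converges in probability to*

$$
\rho_\infty=\frac{R}{\sqrt{R+\kappa_E(1-R)}}.\tag{2}
$$

An ideal regression would give $\sqrt R$. For $0<R<1$, CCM gives a value strictly between $R$ and $\sqrt R$, because $E+1$ neighbors never average out the noise.

The main step is to remove the serial dependence. For a finite set $S$ of points $z=(v,u)$ with distinct positions $v$, let $T(S)=\sum_{z\in S}\psi(z,S)$. Here $\psi$ is a measurable function of $z$ and its ordered $k$ nearest neighbors in $S$, with $|\psi|\le1$. Distances always refer to positions.

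**Lemma 1.** *Assume Condition N, and let $U_t$ take finitely many values. Let $Z'_1,Z'_2,\dots$ be i.i.d. with the law $\mu$ of $Z_0$, independent of $(Z_t)$. Then*

$$
\mathbb E\,\big|T(\{Z_1,\dots,Z_L\})-T(\{Z'_1,\dots,Z'_L\})\big|=o(L).
$$

*Proof.* We use Lindeberg's replacement method, one block at a time.

*Step 1: adding one point.* Let $\Delta(z,S)=T(S\cup\{z\})-T(S)$. Following Stone (1977), cover $\mathbb R^E$ by $\nu$ cones with apex $v$, within each of which all angles are below $60^\circ$. If $v',v''$ lie in one cone and $0<\|v'-v\|\le\|v''-v\|$, then $\|v''-v'\|<\|v''-v\|$. So at most $k$ points in each cone have $v$ among their $k$ nearest neighbors, and

$$
|\Delta(z,S)|\le C:=1+2k\nu.\tag{3}
$$

*Step 2: adding a block.* Let $M$ be the compact support of $V_0$. Almost surely it contains all positions considered. Call $S$ *$\varepsilon$-dense* if every ball of radius $\varepsilon$ centered in $M$ contains at least $k+1$ points of $S$. In any superset of such an $S$, the $k$ neighbors of each point lie within distance $\varepsilon$. If the points of a block $B$ are more than $2\varepsilon$ apart, each term of $T$ involves at most one of them. Hence

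$$
T(S\cup B)-T(S)=\sum_{z\in B}\Delta(z,S).\tag{4}
$$

*Step 3: averaging over a block.* Let $p_t$ be the conditional density of $Z_t$ given $(Z_s)_{s\le t-g}$, relative to Lebesgue measure times counting measure. The $p_t$ form a stationary ergodic sequence in the separable space $L^1$, and their mean is the density $p$ of $\mu$. Approximating $p_0$ by simple random elements and applying the mean ergodic theorem gives

$$
\delta_m:=\mathbb E\,\Big\|\frac1m\sum_{j=1}^m p_j-p\Big\|_1\longrightarrow0 .
$$

Let $H$ be any random function with $|H|\le1$ that is determined by $(Z_s)_{s\le0}$ and by variables independent of $(Z_t)$. Put $X_j=H(Z_j)-\int Hp_j$, so that $|X_j|\le2$. For $i\ge1$ and $j\ge i+g$, conditioning on $(Z_s)_{s\le j-g}$ and the independent variables shows that $\mathbb E X_iX_j=0$. Therefore $\mathbb E(\sum_{j=1}^m X_j)^2\le8gm$, and

$$
\mathbb E\,\Big|\frac1m\sum_{j=1}^m H(Z_j)-\int H\,d\mu\Big|\le\delta_m+\sqrt{8g/m}.\tag{5}
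$$

For an i.i.d. block independent of $H$, the corresponding bound is $m^{-1/2}$.

*Step 4: replacement.* Fix $m$ and $\varepsilon$. By Eq. 3 we may assume that $m$ divides $L$. Split the two samples into consecutive blocks $B_i$ and $B_i'$ of length $m$, and put $S_i=\bigcup_{j<i}B_j\cup\bigcup_{j>i}B'_j$. The difference in the lemma telescopes to

$$
\sum_i\big[T(S_i\cup B_i)-T(S_i\cup B_i')\big].
$$

For large $L$, each $S_i$ contains the first $\lfloor L/3\rfloor$ original points or the last $\lfloor L/3\rfloor$ i.i.d. points. By ergodicity and compactness, it is $\varepsilon$-dense with probability $1-o(1)$, uniformly in $i$.

Let $\pi_{m,\varepsilon}$ be the probability that $B_i$ or $B_i'$ contains two points within $2\varepsilon$ of each other. Since positions are distinct, $\pi_{m,\varepsilon}\to0$ as $\varepsilon\to0$.

Outside these exceptional events Eq. 4 applies to both blocks. On them, using it causes an error of at most $4Cm$. Now apply Eq. 5, shifted in time, and its i.i.d. counterpart to $H=\Delta(\cdot,S_i)/C$. The two integrals against $\mu$ cancel. The expected absolute difference divided by $L$ thus has upper limit at most

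$$
C\big(\delta_m+\sqrt{8g/m}+m^{-1/2}+4\pi_{m,\varepsilon}\big).
$$

Let $\varepsilon\to0$ and then $m\to\infty$. ∎

*Proof of Theorem 1.* Write $f(v)=\mathbb E[U\mid V=v]$ and $s^2(v)=\operatorname{Var}(U\mid V=v)$. We claim that the sample means of $\hat U$, $U\hat U$ and $\hat U^2$ converge in probability to

$$
\mathbb EU,\qquad \mathbb Ef(V)^2,\qquad \mathbb Ef(V)^2+\kappa_E\,\mathbb Es^2(V).\tag{6}
$$

Rounding $U$ to a grid of mesh $\delta$ preserves Condition N. It changes both the sample means and the proposed limits by $O(\delta)$. We may therefore assume that $U$ takes finitely many values and, by Lemma 1, that the sample is i.i.d. By Eq. 3 and the Efron–Stein inequality, each sample mean then has variance $O(1/L)$. It remains to compute expectations.

Let $V_{(i)}$ be the $i$th neighbor of $V_1$. Given all positions, $\hat U_1$ is independent of $U_1$, with mean $\sum w_if(V_{(i)})$ and variance $\sum w_i^2s^2(V_{(i)})$.

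For every bounded measurable $\phi$ we have $\mathbb E|\phi(V_{(i)})-\phi(V_1)|\to0$. For continuous $\phi$ this holds because $d_i\to0$. The general case follows by $L^1$ approximation, since Step 1 and exchangeability give $\mathbb E|\phi(V_{(i)})|\le k\nu\,\mathbb E|\phi(V_1)|$. We may thus replace $V_{(i)}$ by $V_1$ inside $f$ and $s^2$.

Finally, condition on $V_1=v$, and let $F_v(r)=\mathbb P(\|V-v\|\le r)$. The $F_v(d_i)$ are uniform order statistics, so $(LF_v(d_i))_{i\le k}$ converges in law to $(\Gamma_i)_{i\le k}$. By Lebesgue's differentiation theorem, $F_v(r)/r^E$ has a finite positive limit as $r\to0$ for almost every $v$ under the law of $V$. Hence the ratios $d_i/d_1$ converge jointly in law to $(\Gamma_i/\Gamma_1)^{1/E}$, and $\mathbb E[\sum w_i^2\mid V_1=v]\to\kappa_E$. Dominated convergence gives Eq. 6.

The limiting covariance of $U$ and $\hat U$ is therefore $R\operatorname{Var}U$. The limiting variance of $\hat U$ is $(R+\kappa_E(1-R))\operatorname{Var}U$. The sample moments of $U$ converge by ergodicity, and Eq. 2 follows. ∎

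#### 3.2.1 Inverting the limit

With $\rho=\max(\rho(L),0)$, Eq. 2 shows that

$$
\hat R=\tfrac12\Big[(1-\kappa_E)\rho^2+\sqrt{(1-\kappa_E)^2\rho^4+4\kappa_E\rho^2}\,\Big]\tag{7}
$$

converges in probability to $R$. Raw correlations at different embedding dimensions involve different constants $\kappa_E$. Eq. 7 puts them on a common scale.

## 4 RESULTS

### 4.1 Effect of weak and strong coupling

By Theorem 1, $\rho_\infty>0$ exactly when $\mathbb E[U\mid V]$ is not constant, so a positive limit shows only association. Direction can be recovered by comparing two corrected cross-maps. For a bounded nonconstant target $U_t=\phi(x_t)$, define

$$
D(U)=R(U_t\mid y_{t+1},y_t)-R(U_t\mid y_t).
$$

Let $\hat D$ be its estimate from Eq. 7, using $E=2$ and $E=1$.

The comparison follows Granger (1969) and Sims (1972). Part (b) below uses a device of Bierens (1990), and part (d) the partialling-out identity of Robinson (1988). What Theorem 1 adds is that CCM computes these quantities consistently under ergodicity alone.

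**Theorem 2.** *Let $(x_t,y_t)$ be a bounded stationary ergodic Markov chain with a transition density. Say that $x$ drives $y$ if the law of $y_{t+1}$ given $(x_t,y_t)$ is not almost surely a function of $y_t$ alone. Then $\hat D\to D$ in probability, and:*

*(a) If $x$ does not drive $y$, then $D(U)=0$ for every target.*

*(b) If $x$ drives $y$, then $D(e^{\theta x})>0$ for all but finitely many $\theta\in(0,1]$.*

*(c) In Eq. 1, $D(x)>0$ if and only if $\beta_{yx}\ne0$, whatever the other parameters.*

*(d) Suppose $y_{t+1}=h(y_t)+\beta b_t+\epsilon_t$, with $h$ unknown and $\epsilon_t$ independent of $(x_t,y_t)$. Let $b_t=b(x_t,y_t)$ be known, bounded and not a function of $y_t$ alone. Put $v(U)=(1-R(U\mid y_t))\operatorname{Var}U$. Then*

$$
\beta=\frac{v(y_{t+1}+b_t)-v(y_{t+1}-b_t)}{4\,v(b_t)},
$$

*so three corrected cross-maps estimate $\beta$ consistently.*

*Proof.* Condition N holds for all these cross-maps, which gives consistency. By orthogonality,

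$$
D(U)\operatorname{Var}U=\mathbb E\big(\mathbb E[U_t\mid y_{t+1},y_t]-\mathbb E[U_t\mid y_t]\big)^2.\tag{8}
$$

Absence of driving means that $x_t$ and $y_{t+1}$ are independent given $y_t$. This proves (a).

For $U=e^{\theta x}$, the right side of Eq. 8 is an entire function of $\theta$, because $x$ is bounded. If it has infinitely many zeros in $(0,1]$, it vanishes identically. The two conditional laws of $x_t$ then almost surely have equal Laplace transforms at all rational $\theta$, and so coincide. This is conditional independence, which proves (b).

In Eq. 1, $D(x)=0$ implies

$$
0=\operatorname{Cov}(x_t,y_{t+1}\mid y_t)=-\beta_{yx}\,y_t\operatorname{Var}(x_t\mid y_t).
$$

Since $(x_t,y_t)$ has a density, $y_t\operatorname{Var}(x_t\mid y_t)\ne0$ almost surely, so $\beta_{yx}=0$. With (a) this proves (c).

In (d), $v(U)=\mathbb E\operatorname{Var}(U\mid y_t)$. The numerator is therefore $4\,\mathbb E\operatorname{Cov}(y_{t+1},b_t\mid y_t)=4\beta v(b_t)$. ∎

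For Eq. 1 we take $b=-xy$. Arbitrarily weak noise on both variables then suffices to recover the direction, sign and size of the coupling, even if the noise-free system is synchronized. The noise need not be recorded, and its level need not be known.

#### 4.1.1 Near-periodicity and bunching

Suppose a system cycles through bands, and the current band $J_t$ can be read from $V_t$. Theorem 1 then gives

$$
\rho_\infty\ge R\ge\frac{\operatorname{Var}\mathbb E[U_t\mid J_t]}{\operatorname{Var}U_t},\tag{9}
$$

regardless of the direction of coupling. The bunching failure reported by Mønster et al. (2016) thus affects every such model in which the mean of the target differs between bands. We can verify it at their parameter values.

**Proposition 1.** *In Eq. 1 take $r_x=3.625$, $r_y=3.77$, $\beta_{xy}=0$ and $\beta_{yx}=0.2$. Let both noise terms have densities supported in $[-10^{-4},10^{-4}]$. There is a stationary ergodic solution for which cross-mapping $y$ from delay vectors of $x$ gives $\rho_\infty>1/2$ for every $E$.*

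*Proof.* Consider the boxes

$$
A=[0.7716,0.9064]\times[0.3235,0.6282],\qquad B=[0.3074,0.6390]\times[0.7663,0.8671].
$$

Each noise-free update is a concave quadratic in its own variable, and the update of $y$ decreases in $x$. Evaluating at endpoints and at the vertices of the parabolas shows that

- $A$ maps into $[0.30754,0.63885]\times[0.76641,0.86692]$;
- $B$ maps into $[0.77178,0.90625]\times[0.32363,0.62804]$.

All margins exceed $10^{-4}$, so the noisy system alternates between $A$ and $B$. As a Feller chain on a compact set it has an ergodic invariant law, and this gives each box probability $1/2$.

The two $y$-intervals have widths $\ell_1=0.3047$ and $\ell_2=0.1008$, separated by a gap $\gamma=0.1381$. Let $u_i$ be the distance from the $i$th conditional mean to the gap. The $i$th conditional variance is at most $u_i(\ell_i-u_i)$. The ratio of within-band to between-band variance is therefore at most

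$$
\frac{2\sum_i u_i(\ell_i-u_i)}{(\gamma+u_1+u_2)^2}\le\sum_i\frac{\ell_i^2}{2\gamma(\gamma+\ell_i)}<0.92,
$$

where we used $u(\ell-u)/(\gamma+u)^2\le\ell^2/(4\gamma(\gamma+\ell))$. Eq. 9 gives $\rho_\infty>1/1.92$. ∎

On this same solution, the corrected statistic $\hat D$ tends to zero in the false direction and to a positive number in the true one.

### 4.2 Effects of noise

Mønster et al. (2016) observed their slope law with $r_y=3.5$, where the isolated response has a stable 4-cycle. Consider more generally

$$
y_{t+1}=h(y_t)+\beta\,b(x_t,y_t)+\sigma\xi_t,\tag{10}
$$

under the following assumptions.

- The functions $h$ and $b$ are continuously differentiable, and $h$ has a cycle of distinct points $\bar y_0,\dots,\bar y_{p-1}$ with $|\prod_j h'(\bar y_j)|<1$.
- The driver $x_t$ is bounded and nonconstant. It is stationary and ergodic jointly with a phase satisfying $J_{t+1}=J_t+1 \bmod p$.
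- The $\xi_t$ are bounded, i.i.d. and independent of $(x,J)$, with a density $f_\xi$ that is continuous almost everywhere.

**Theorem 3.** *For each $E$ there is a continuous function $\Phi$ with the following property. For every $\Lambda>0$, all small $\sigma>0$ and $0\le\beta\le\Lambda\sigma$, Eq. 10 has a stationary ergodic solution $y_t=\bar y_{J_t}+O(\sigma)$, and the cross-map of $x$ from $y$ satisfies*

$$
\sup_{0\le\beta\le\Lambda\sigma}\big|\rho_\infty(\beta,\sigma)-\Phi(\beta/\sigma)\big|\longrightarrow0\qquad(\sigma\to0).
$$

*If $x$ is independent of $J$, then $\Phi(0)=0$.*

*Proof.* Put $\lambda=\beta/\sigma$ and $y_t=\bar y_{J_t}+\sigma\eta_t$. Then $\eta_{t+1}=F_t(\eta_t)+\xi_t$, where

$$
F_t(\eta)=\eta\int_0^1h'(\bar y_{J_t}+u\sigma\eta)\,du+\lambda\,b(x_t,\bar y_{J_t}+\sigma\eta).
$$

This is defined and continuous at $\sigma=0$ as well.

Stability of the cycle lets us choose $\theta<1$ and weights $\ell_j>0$ with $|h'(\bar y_j)|\ell_j<\theta\ell_{j+1}$, indices taken modulo $p$. Scale the weights so that $|F_t(0)+\xi_t|\le(1-\theta)\min_j\ell_j$ for all $\lambda\le\Lambda$. For $\sigma\le\sigma_0$ small enough and $J_t=j$, we have $|F_t'|\le\theta\ell_{j+1}/\ell_j$ on $[-\ell_j,\ell_j]$. The update therefore maps this interval into $[-\ell_{j+1},\ell_{j+1}]$ and contracts weighted distances by $\theta$.

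Starting from $\eta_{-n}=0$ and letting $n\to\infty$ gives a solution, with convergence uniform on $[0,\sigma_0]\times[0,\Lambda]$. The solution is thus continuous in $(\sigma,\lambda)$. It is stationary and ergodic, being a factor of $(x,J,\xi)$.

For small $\sigma>0$, the delay vector at time $E$ carries the same information as $(J_E,W)$, where $W=(\eta_1,\dots,\eta_E)$. Given $(x,J)$ and $(\xi_s)_{s<0}$, the vector $W$ has density

$$
\pi(w)=\prod_{i=1}^E f_\xi\big(w_i-F_{i-1}(w_{i-1})\big),\qquad w_0=\eta_0 .
$$

By Scheffé's lemma, $\pi$ is continuous in $(\sigma,\lambda)$ as an element of $L^1$. By dominated convergence, so are $P_j=\mathbb E[\mathbf 1_{J_E=j}\,\pi]$ and $\tilde P_j=\mathbb E[\mathbf 1_{J_E=j}\,x_E\,\pi]$. Now

$$
\mathbb E\big(\mathbb E[x_E\mid J_E,W]^2\big)=\sum_j\int\tilde P_j^2/P_j,
$$

and $\tilde P^2/P$ is a Lipschitz function of $(\tilde P,P)$ on the cone $|\tilde P|\le P\sup|x|$. Hence $R(x_E\mid J_E,W)$ is uniformly continuous on the closed parameter rectangle. Define $\Phi(\lambda)$ by inserting its value at $(0,\lambda)$ into Eq. 2.

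At $(0,0)$, $W$ depends only on $(J,\xi)$, which gives the last claim. ∎

Between the noise levels $\beta/\lambda_1$ and $\beta/\lambda_2$, the curve $\sigma\mapsto\rho_\infty$ therefore has secant slope

$$
q=\frac1\beta\left(\frac{\Phi(\lambda_2)-\Phi(\lambda_1)}{\lambda_2^{-1}-\lambda_1^{-1}}+o(1)\right)\qquad(\beta\to0).
$$

Whenever $\Phi(\lambda_1)\ne\Phi(\lambda_2)$, the inverse slope is asymptotically proportional to the coupling. This establishes the observed law, at weak coupling, for the whole class in Eq. 10.

The decline of the true limit does not begin linearly, however. Take Eq. 1 with $\beta_{xy}=0$, $\epsilon_x=0$, $x_t\in[0,1]$, $\operatorname{Var}\epsilon_y=\sigma^2$ and $E\ge2$. Solving the second equation for $x_{t-1}$ while ignoring the noise makes an error of size $|\epsilon_{y,t-1}/(\beta_{yx}y_{t-1})|$. Clip the result to $[0,1]$ and apply the driver's map, which has Lipschitz constant $r_x$. This gives an estimate of $x_t$ from $V_t$, and so

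$$
1-\rho_\infty\le1-R\le\frac{r_x^2\,\mathbb E[y_t^{-2}]}{\operatorname{Var}x_t}\cdot\frac{\sigma^2}{\beta_{yx}^2}.
$$

When $y$ stays away from zero, the initial loss is at most quadratic in $\sigma$, and $\Phi(\lambda)\to1$ as $\lambda\to\infty$.

### 4.3 Estimating coupling from noise

The slope law needs the system-specific function $\Phi$ for calibration, and Theorem 2 needs the full state to be observed. Both requirements disappear if the noise is injected into the driver and recorded.

At each time $t=1,\dots,L$ we record a vector $V_t$ of available measurements and toss a fair coin $s_t=\pm1$. We add $as_t$ to $x_t$, and then take a reading $Y_t$ of $y_{t+1}$. Let $Y_t^\pm$ be the readings that the two signs would produce from the same history and ambient noise. The local coupling is

$$
c_t=\frac{Y_t^+-Y_t^-}{2a}.
$$

It is zero if $x_t$ has no effect on $y_{t+1}$, and in Eq. 1 it equals $-\beta_{yx}y_t$ exactly. Let $\mathcal G_t$ be generated by the history before the toss, together with $V_t$ and $Y_t^\pm$. We assume that $s_t$ is independent of $\mathcal G_t$. Stationarity is no longer assumed.

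Partition the range of $V_t$ in advance into at most $L/16$ cells of diameter at most $r$. Let $I$ be the set of times at which both signs have already occurred in the current cell, and put $n=|I|$. For $t\in I$, let $t^+$ and $t^-$ be the latest earlier visits to that cell with each sign. Define

$$
e_t=Y_t-\frac{Y_{t^+}+Y_{t^-}}2,\qquad \hat c=\frac1{an}\sum_{t\in I}s_te_t,\qquad \bar c=\frac1n\sum_{t\in I}c_t,
$$

with $\hat c=\bar c=0$ if $n=0$.

Randomizing a single time series and subtracting a prediction of the outcome are ideas of Bojinov and Shephard (2019). Matching within cells is used by Zhao and Zhou (2022). Part (a) below applies the mixture method of de la Peña et al. (2004), as Ham et al. (2022) do in a related setting. Our contribution is the rate in part (b), for states that may depend arbitrarily on earlier injections, together with its optimality.

**Theorem 4.** *Let $0<\alpha<1$.*

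*(a) Suppose $|c_t|\le c_{\max}$. Fix $q_0>0$ and put $Q=q_0+\big((\sum_Ie_t^2)^{1/2}+ac_{\max}\sqrt n\big)^2$. With probability at least $1-\alpha$,*

$$
an\,|\hat c-\bar c|\le\sqrt{Q\log\big(Q/(q_0\alpha^2)\big)}.
$$

*In particular, setting $c_{\max}=\bar c=0$ gives a level-$\alpha$ test of no coupling for every system and every $L$.*

*(b) Suppose $Y_t^\pm=G^\pm(V_t)+\zeta_t^\pm$, where $G^\pm$ are unknown $K$-Lipschitz functions and $\mathbb E(\zeta_t^\pm)^2\le\sigma^2$. The $\zeta_t^\pm$ need be neither centered nor independent. With probability at least $1-\alpha-e^{-L/9}$, we have $n\ge L/2$ and*

$$
|\hat c-\bar c|\le\frac{2\,(Kr+2\sigma)}{a\sqrt{\alpha L}}.\tag{11}
$$

*Proof.* Write $e_t=e_t^0+as_tc_t$, where $e_t^0=\frac12(Y_t^++Y_t^--Y_{t^+}-Y_{t^-})$. Both $e_t^0$ and the event $t\in I$ are $\mathcal G_t$-measurable. Hence

$$
S:=an(\hat c-\bar c)=\sum_{t\in I}s_te_t^0
$$

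is a sum of fair signs with predictable coefficients.

(a) Since $\cosh z\le e^{z^2/2}$, we have $\mathbb E\exp(\lambda S-\frac12\lambda^2\sum_I(e_t^0)^2)\le1$ for every real $\lambda$. Integrate over $\lambda\sim\mathcal N(0,1/q_0)$. With $Q_0=q_0+\sum_I(e_t^0)^2$, this gives

$$
\mathbb E\Big[\sqrt{q_0/Q_0}\;e^{S^2/(2Q_0)}\Big]\le1.
$$

Markov's inequality yields the claim with $Q_0$ in place of $Q$. The triangle inequality gives $Q_0\le Q$, and the bound is increasing in $Q$.

(b) Let $\|X\|^2=\mathbb E\sum_{t\in I}X_t^2$, so that $\mathbb ES^2=\|e^0\|^2$. Matched states share a cell, so

$$
|e_t^0|\le Kr+\tfrac12\big(|\zeta_t^+|+|\zeta_t^-|+|\zeta^+_{t^+}|+|\zeta^-_{t^-}|\big).
$$

A reading taken at time $j$ with $s_j=+1$ is reused only up to and including the next visit to its cell with sign $+1$. Each visit is decided before its coin is tossed. Given $\mathcal G_j$ and $s_j=+1$, the expected number of reuses is therefore at most $2$, however the trajectory responds. It follows that

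$$
\|\zeta^+_{t^+}\|^2\le2\sum_{j=1}^L\mathbb E\big[(\zeta_j^+)^2\mathbf 1_{s_j=+1}\big]\le L\sigma^2,
$$

and likewise for the other sign. Minkowski's inequality gives $\|e^0\|\le(Kr+2\sigma)\sqrt L$. By Chebyshev's inequality, $|S|\le(Kr+2\sigma)\sqrt{L/\alpha}$ with probability at least $1-\alpha$.

A time outside $I$ is either a first visit to a cell or a visit to a cell that has seen only one sign. A visit of the second kind supplies the missing sign with conditional probability $1/2$, and this can happen at most $L/16$ times. If $n<L/2$, there are at least $j=\lceil7L/16\rceil$ such visits, and at most $j/7$ of the first $j$ succeed. Hoeffding's inequality bounds the probability of this by $e^{-2j(5/14)^2}\le e^{-L/9}$. Eq. 11 follows. ∎

If $V_t$ ranges over a bounded $d$-dimensional region, we can take $r=O(L^{-1/d})$. The error is then of order

$$
\frac{\sigma+KL^{-1/d}}{a\sqrt L}.\tag{12}
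$$

Measurement noise and hidden common drivers enter only through $\sigma$. Synchronization does not enter at all.

For Eq. 1, take $V_t=(x_t,y_t)$ and $\hat\beta_{yx}=-\hat c/\bar y$, where $\bar y$ is the mean of $y_t$ over $I$. Suppose the orbit stays bounded with $y$ positive and away from zero, and there is no ambient noise. The error is then of order $1/(aL)$. With $a=L^{-3/4}$, the estimate is consistent even though the total injected energy $La^2$ tends to zero.

#### 4.3.1 Optimality

The exponent in Eq. 12 is familiar from randomized integration (Bakhvalov, 1959), and Cytrynbaum (2026) proves related lower bounds for experiments on independent units. We show that the rate cannot be improved for dynamical systems, even with feedback control.

Give the torus $\mathbb R^d/\mathbb Z^d$ its maximum metric. There exist $\omega$ and $\gamma_d>0$ such that $\operatorname{dist}(j\omega,0)\ge\gamma_dj^{-1/d}$ for all integers $j\ge1$ (Cassels, 1957). Let $V_t=t\omega$ be an observed external forcing, fix a smooth function $\phi$, and consider

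$$
x_t=\phi(V_t),\qquad y_{t+1}=H(V_t)+\beta\big(x_t+u_t-\phi(V_t)\big)+\epsilon_t.\tag{13}
$$

Here $u_t$ is the injection, $H$ is $K$-Lipschitz with $K>0$, and the $\epsilon_t$ are i.i.d. with $|\epsilon_t|\le\sigma$. These systems satisfy the hypotheses of Theorem 4(b), with $c_t=\beta$.

**Theorem 5.** *There is $C_d>0$ with the following property. For every rule that chooses $u_1,\dots,u_L\in[-a,a]$, possibly randomly and adaptively, and every estimator $\hat\beta$, some system of the form of Eq. 13 satisfies*

$$
\mathbb P\left(|\hat\beta-\beta|\ge C_d\,\frac{\sigma+KL^{-1/d}}{a\sqrt L}\right)\ge\frac14 .
$$

*Proof.* We use Le Cam's method (Tsybakov, 2009). The points $V_1,\dots,V_L$ are at least $\delta=\gamma_dL^{-1/d}$ apart. Put $\tau=\max(\sigma,K\delta/2)$, and let $f(z)=\tau^{-1}\cos^2(\pi z/(2\tau))$ on $[-\tau,\tau]$, with $f=0$ elsewhere.

If $\tau=\sigma$, take $H=0$ and give the noise density $f$. Otherwise take no noise, draw $h_1,\dots,h_L$ independently from $f$, and set

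$$
H(v)=\sum_j h_j\big(1-2\operatorname{dist}(v,V_j)/\delta\big)_+ .
$$

The bumps have disjoint interiors, so $H$ is $K$-Lipschitz. In both cases the readings are $\beta u_t$ plus i.i.d. variables with density $f$.

Since $\|(\sqrt f)'\|_2^2=\pi^2/(4\tau^2)$, the Hellinger affinity between $f$ and its shift by $z$ is

$$
1-\tfrac12\big\|\sqrt{f(\cdot-z)}-\sqrt f\big\|_2^2\ge1-\frac{\pi^2z^2}{8\tau^2}.
$$

Compare $\beta=0$ with $\beta_*=\tau/(\pi a\sqrt L)$. Condition on the rule's internal randomness, so that $u_t$ is a function of earlier readings. Each step has conditional affinity at least $1-1/(8L)$. Integrating out the readings from last to first gives total affinity at least $7/8$.

The total variation distance is thus at most $\sqrt{1-(7/8)^2}<1/2$. Under one of the two hypotheses, $|\hat\beta-\beta|\ge\beta_*/2$ with probability at least $1/4$. If $H$ is random, the same holds for some realization of it. Finally, $\tau\ge\frac12(\sigma+K\gamma_dL^{-1/d}/2)$. ∎

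When $u_t\equiv0$, the data from Eq. 13 do not depend on $\beta$, whatever noise is added to $y$. Injection into the response alone, as in the original proposal, therefore cannot identify coupling in general.

## 5 DISCUSSION

Under noise, CCM measures a fixed function of the variance explained by the delay vector. This accounts for the false detections under bunching and for the dependence on the ratio of coupling to noise. It also answers the two questions of Mønster et al. (2016) about other models, since both effects occur well beyond the logistic map. Once the function is inverted, two cross-maps identify the direction of coupling in a fully observed noisy system. If the driver can be perturbed, recorded noise gives the coupling at the optimal rate, and a valid test in the presence of hidden variables.

The results have limits. Theorems 1–3 concern large libraries and bounded noise. They give no convergence rate, so they do not settle whether the fitted rate of convergence is robust to noise, and a value extrapolated from a short library may differ from Eq. 2. Theorem 5 is a worst-case statement over Lipschitz systems, and smoother or parametric systems may allow faster rates. How the estimators perform on short empirical records remains to be tested.

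## REFERENCES

Bakhvalov, N. S. (1959). On the approximate calculation of multiple integrals. English translation in *J. Complexity*, 31:502–516 (2015).

Bierens, H. J. (1990). A consistent conditional moment test of functional form. *Econometrica*, 58:1443–1458.

Bojinov, I. and Shephard, N. (2019). Time series experiments and causal estimands: exact randomization tests and trading. *J. Amer. Statist. Assoc.*, 114:1665–1682.

Butler, K., Feng, G., and Djurić, P. M. (2023). On causal discovery with convergent cross mapping. *IEEE Trans. Signal Process.*, 71:2595–2607.

Cassels, J. W. S. (1957). *An Introduction to Diophantine Approximation*. Cambridge University Press.

Cummins, B., Gedeon, T., and Spendlove, K. (2015). On the efficacy of state space reconstruction methods in determining causality. *SIAM J. Appl. Dyn. Syst.*, 14:335–381.

Cytrynbaum, M. (2026). The limits of experimental design: covariate balance beyond low dimension. arXiv:2608.18057.

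de la Peña, V. H., Klass, M. J., and Lai, T. L. (2004). Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.*, 32:1902–1933.

Devroye, L., Györfi, L., Lugosi, G., and Walk, H. (2018). A nearest neighbor estimate of the residual variance. *Electron. J. Stat.*, 12:1752–1778.

Gao, Y., Hou, Y., and Lin, Z. (2026). Nearest-neighbor radii under dependent sampling. arXiv:2605.14343.

Granger, C. W. J. (1969). Investigating causal relations by econometric models and cross-spectral methods. *Econometrica*, 37:424–438.

Ham, D. W., Bojinov, I., Lindon, M., and Tingley, M. (2022). Design-based confidence sequences. arXiv:2210.08639.

Jiang, J.-J., Huang, Z.-G., Huang, L., Liu, H., and Lai, Y.-C. (2016). Directed dynamical influence is more detectable with noise. *Sci. Rep.*, 6:24088.

Mønster, D., Fusaroli, R., Tylén, K., Roepstorff, A., and Sherson, J. F. (2016). Inferring causality from noisy time series data. arXiv:1603.01155.

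Mønster, D., Fusaroli, R., Tylén, K., Roepstorff, A., and Sherson, J. F. (2017). Causal inference from noisy time-series data: testing the Convergent Cross-Mapping algorithm in the presence of noise and external influence. *Future Gener. Comput. Syst.*, 73:52–62.

Ohkubo, J. (2026). Delay-coordinate reconstruction and conditional-moment causal diagnostics in stochastic systems. arXiv:2610.05632.

Penrose, M. D. and Yukich, J. E. (2003). Weak laws of large numbers in geometric probability. *Ann. Appl. Probab.*, 13:277–303.

Robinson, P. M. (1988). Root-N-consistent semiparametric regression. *Econometrica*, 56:931–954.

Sims, C. A. (1972). Money, income, and causality. *Amer. Econ. Rev.*, 62:540–552.

Stone, C. J. (1977). Consistent nonparametric regression. *Ann. Statist.*, 5:595–620.

Sugihara, G., May, R., Ye, H., Hsieh, C., Deyle, E., Fogarty, M., and Munch, S. (2012). Detecting causality in complex ecosystems. *Science*, 338:496–500.

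Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Ye, H., Deyle, E. R., Gilarranz, L. J., and Sugihara, G. (2015). Distinguishing time-delayed causal interactions using convergent cross mapping. *Sci. Rep.*, 5:14750.

Yuan, A. E. and Shou, W. (2022). Data-driven causal analysis of observational biological time series. *eLife*, 11:e72518.

Zhao, J. and Zhou, Z. (2022). Pigeonhole design: balancing sequential experiments from an online matching perspective. arXiv:2201.12936.
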